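\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A sharp criterion for random generation of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite associative unital algebra over $\F_q$, with radical $J$, and let $P(A,d)$ be the probability that $d$ random elements generate $A$. Sercombe and Shalev gave a sufficient condition for $P(A,2)$ to tend to $1$. We give a necessary and sufficient condition, valid for all finite algebras and all $d$. More precisely, whenever $A$ is $d$-generated we determine $\log P(A,d)$ up to an absolute constant factor, as an explicit function of $A/J$ and $J/J^2$. The proof rests on an exact product formula for $P(A,d)$. We also obtain the corresponding criterion for nilpotent generators, a formula for the minimal number of generators, and a description of the integers $d$ for which a profinite algebra is generated by $d$ elements with positive probability. Finally, for fixed $d\ge2$ and $q$, we show that the largest expected number of random elements needed to generate a $d$-generated algebra of dimension at most $N$ is $\sqrt{(d-1)\log_q N}+O(1)$.
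\end{abstract}

\subjclass[2020]{Primary 16P10; Secondary 15B52}

\maketitle

\section{Introduction}

Two random elements of a large finite simple group generate it with probability close to $1$ \cite{LiSh}. For other finite groups the probability of generation is governed by the chief factors, as was shown by Gasch\"utz \cite{G} in the soluble case; see \cite{DL,HQ} for later developments. This paper concerns the same question for associative algebras.

Throughout, $k=\F_q$. Algebras are associative unital $k$-algebras, and subalgebras contain the identity. For a finite algebra $A$ and $d\ge1$, write $P(A,d)$ for the proportion of $d$-tuples in $A^d$ that generate $A$, and put $P(A):=P(A,2)$. Write $d(A)$ for the least size of a generating set, and call $A$ \emph{$d$-generated} if $d\ge d(A)$. We fix the notation
\[
J:=J(A),\qquad S:=A/J=\prod_{i=1}^r S_i,\qquad S_i=M_{n_i}(q^{m_i}),\qquad n_0:=\min_i n_i,\qquad m_0:=\min_i m_i,
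\]
where $J(A)$ is the Jacobson radical.

For simple algebras, $P(A)\to1$ as $|A|\to\infty$ by work of Neumann and Praeger \cite{NP} and of Kravchenko, Mazur and Petrenko \cite{KMP}. Sercombe and Shalev \cite[Theorem 1.1]{SS} extended this as follows. Fix $1<c<q$ and $\lambda>0$, and suppose that
\begin{equation}\label{bounded}
r\le\lambda c^{\min\{m_0,n_0\}/2}\qquad\text{and}\qquad |J/J^2|\le\lambda c^{\min\{m_0,n_0\}^2}.
\end{equation}
Then $P(A)\to1$ as any one of $n_0$, $m_0$, $q$ tends to infinity.

Condition \eqref{bounded} is restrictive. If $J\ne0$ then $|J/J^2|\ge q^{m_0n_0^2}$ by Lemma \ref{bimodules} below, so \eqref{bounded} gives $(q/c)^{m_0n_0^2}\le\lambda$. Thus, in the limit, it admits only semisimple algebras. Our main result needs no hypothesis on $A$, and decides exactly when $P(A,d)\to1$.

We need two sets of invariants. Let $T=M_n(t)$ be a simple algebra, where $t=q^m$, and if $m>1$ let $p$ be the least prime dividing $m$. Let $a_T$ be the number of $i$ with $S_i\cong T$, and put
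\[
u_T(d):=\begin{cases} t^{-(d-1)(n-1)}&\text{if } n>1,\\ t^{-d(1-1/p)}&\text{if } n=1<m,\\ 0&\text{if } T=k,\end{cases}
\qquad\qquad w_T(d):=m\,t^{-(d-1)n^2-1}.
\]
Next, decompose the $S$-bimodule $J/J^2$ as $\bigoplus_V V^{e_V}$, where the $V$ are simple and pairwise non-isomorphic. Each $V$ has a \emph{type}, the unique pair $(i,j)$ with $S_iVS_j=V$. Let $\delta_V=1$ if $V$ is isomorphic to one of the ideals $S_1,\dots,S_r$ of $S$, and let $\delta_V=0$ otherwise. For $V$ of type $(i,j)$ put
\[
t_V:=q^{\lcm(m_i,m_j)},\qquad h_V:=n_in_j,\qquad D_V(d):=(d-1)h_V+\delta_V.
\]
Sums and products over $T$ or $V$ always run over the isomorphism classes with $a_T\ge1$ or $e_V\ge1$ respectively. Define
\[
R(A,d):=\sum_V t_V^{\,e_V-D_V(d)-1},\qquad
\Xi(A,d):=\sum_T\Big(a_Tu_T(d)+\binom{a_T}{2}w_T(d)\Big)+R(A,d).
\]

\begin{thm}\label{main}
For every finite algebra $A$ and every $d\ge1$ we have
\[
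1-7\,\Xi(A,d)\le P(A,d)\le e^{-\Xi(A,d)/2}.
\]
If $A$ is $d$-generated then also $P(A,d)\ge e^{-10\,\Xi(A,d)}$.

In particular, along any sequence of finite algebras, $P(A,d)\to1$ if and only if $\Xi(A,d)\to0$. Along any sequence of $d$-generated finite algebras, $P(A,d)\to0$ if and only if $\Xi(A,d)\to\infty$. Both $q$ and $d$ may vary along the sequence.
\end{thm}

For example, suppose that the ideals of $A$ form a chain. Then $S$ is simple and $J/J^2$ is zero or a simple bimodule, so $\Xi(A,2)\le u_S(2)+|S|^{-1}$. Hence $P(A)\to1$ as $|S|\to\infty$. The analogous statement for groups was recently proved by Harper and Quick \cite{HQ}.

We deduce Theorem \ref{main} from an exact formula.

\begin{thm}\label{formula}
For every finite algebra $A$ and every $d\ge1$ we have
\[
P(A,d)=\prod_T\prod_{i=0}^{a_T-1}\Big(P(T,d)-i\,\frac{|\Aut T|}{|T|^d}\Big)\cdot\prod_V\prod_{i=0}^{e_V-1}\Big(1-t_V^{\,i-D_V(d)}\Big).
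\]
\end{thm}

Special cases are due to Kravchenko, Mazur and Petrenko. They treated semisimple algebras in \cite{KMP}, in the spirit of Hall \cite{H}. In \cite[\S2]{KMP2} they reduced the problem to $J^2=0$ and solved it when $J$ is a simple bimodule. The new part of Theorem \ref{formula} is the second product for an arbitrary radical, and its proof adapts the method of Gasch\"utz \cite{G}. The remaining numbers $P(T,d)$ can be computed from the count of absolutely simple modules of a free algebra by Reineke and Mozgovoy \cite{Re,MR}, together with \cite[Theorem 3.4]{KMP2}. We only need estimates for them.

In terms of the parameters appearing in \eqref{bounded}, Theorem \ref{main} gives the following.

\begin{cor}\label{boundedcor}
Let $A$ be a finite algebra, and put
\[
\rho:=\begin{cases} r\,q^{-m_0(n_0-1)}&\text{if } n_0>1,\\ r\sqrt{m_0}\,q^{-m_0}&\text{if } n_0=1,\end{cases}
\qquad\qquad \sigma:=|J/J^2|^{1/n_0^2}\,q^{-m_0(n_0^2+1)}.
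\]
Then $P(A)\ge1-11(\rho+\sigma)$.
\end{cor}

This contains \cite[Theorem 1.1]{SS}. To compare the two, fix $q$, $m_0$ and $\epsilon>0$, and let $n_0\to\infty$. Then \eqref{bounded} requires $r$ to be bounded and $J$ to vanish. Corollary \ref{boundedcor} allows $r=o(q^{m_0n_0})$ and $\dim J/J^2\le(1-\epsilon)m_0n_0^4$. Examples in Section \ref{proofcor} show that neither of the conditions $\rho\to0$ and $\sigma\to0$ can be relaxed.

We turn to nilpotent generators. Let $P_N(A)$ be the proportion of pairs of nilpotent elements that generate $A$. By \cite[Theorem 1.5]{SS}, the theorem of Sercombe and Shalev also holds for $P_N(A)$, provided that $c<q^{1/4}$ and $n_0>1$. For $T=M_n(t)$ as above, put $u_T^*:=t^{-(n-1)(1-1/p)}$ if $n\le2$ and $m>1$, and $u_T^*:=u_T(2)$ otherwise. Put $w_T^*:=m\,t^{-(n-1)^2}$ and
\[
\Xi_N(A):=\sum_T\Big(a_Tu_T^*+\binom{a_T}{2}w_T^*\Big)+R(A,2).
\]

\begin{thm}\label{nilpotent}
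Every finite algebra $A$ satisfies $1-10\,\Xi_N(A)\le P_N(A)\le e^{-\Xi_N(A)/2}$. In particular, $P_N(A)\to1$ if and only if $\Xi_N(A)\to0$.
\end{thm}

Next we consider $d(A)$. The upper and lower bounds in \cite[Theorem 1.10]{SS} differ by more than the length of $J$ as an $S$-bimodule. The contribution of the radical can in fact be found exactly.

\begin{thm}\label{mind}
Let $A$ be a finite algebra with $J\neq0$. Then
\[
d(A)=\max\Big\{d(S),\ 1+\max_V\Big\lceil\frac{e_V-\delta_V}{h_V}\Big\rceil\Big\}.
\]
\end{thm}

Now let $A$ be a profinite algebra. Generation is then understood topologically, and $P(A,d)$ is defined by Haar measure. One calls $A$ \emph{positively finitely generated} (PFG) if $P(A,d)>0$ for some $d\ge1$, and the least such $d$ is denoted by $d_0(A)$. Let $m_n(A)$ count the open maximal subalgebras of index $n$, and put
\[
\Lambda(A,d):=\sum_{n\ge2}m_n(A)n^{-d},\qquad M^*(A):=\limsup_{n\to\infty}\frac{\log\max\{1,m_n(A)\}}{\log n}.
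\]
In analogy with a theorem of Mann and Shalev \cite{MSh}, it is shown in \cite[Theorem 1.11]{SS} that $A$ is PFG if and only if $m_n(A)$ is polynomially bounded, and that $M^*(A)\le d_0(A)+1$. We can decide the matter for each individual $d$.

\begin{thm}\label{PFG}
Let $A$ be a $d$-generated profinite algebra, where $d\ge1$. Then
\[
e^{-20\Lambda(A,d)}\le P(A,d)\le e^{-\Lambda(A,d)/14}.
\]
In particular, $P(A,d)>0$ if and only if $\Lambda(A,d)<\infty$. If $A$ is PFG then
\[
\max\{d(A),M^*(A)\}\le d_0(A)\le\max\{d(A),\lfloor M^*(A)\rfloor+1\}.
\]
\end{thm}

We will see that $M^*(A)=d_0(A)=d$ occurs for every $d\ge2$.

Our last result concerns the expected number $E(A)$ of independent uniform elements that must be drawn in order to generate a finite algebra $A$. Theorem 1.12 of \cite{SS}, an analogue of a result of Lubotzky \cite{Lu}, gives $E(A)\le2\log_qr+d(A)+O(1)$. For a bounded number of generators, the correct order of growth is the square root of this.

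\begin{thm}\label{expected}
Let $d\ge2$.

$(i)$ Every $d$-generated finite algebra satisfies $E(A)\le\sqrt{(d-1)\log_qr}+2d+14$.

$(ii)$ For every $q$ there are $d$-generated finite algebras, with $r$ arbitrarily large, such that $E(A)\ge\sqrt{(d-1)\log_qr}+d-1$.

$(iii)$ For fixed $d$ and $q$, the maximum of $E(A)$ over the $d$-generated algebras of dimension at most $N$ is $\sqrt{(d-1)\log_qN}+O(1)$.
\end{thm}

Section \ref{prelim} describes simple bimodules and maximal subalgebras, and contains the estimates for simple algebras. Theorems \ref{main} and \ref{formula} are proved in Section \ref{proofmain}, Corollary \ref{boundedcor} in Section \ref{proofcor}, and Theorem \ref{nilpotent} in Section \ref{proofnil}. Section \ref{secmind} deals with Theorem \ref{mind}, and Section \ref{secPFG} with Theorems \ref{PFG} and \ref{expected}. Results of \cite{SS} and \cite{KMP2} are numbered as in the arXiv versions.

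\section{Preliminaries}\label{prelim}

Let $A$ be a finite algebra. An $S$-bimodule means a left $S\otimes_kS^{op}$-module, and derivations and automorphisms are $k$-linear. As $k$ is perfect, $S$ is separable. So every derivation from $S$ to a bimodule is inner, and $J$ is complemented in $A$ by a subalgebra, which we identify with $S$ (see \cite[Chapters 10 and 11]{Pi}).

\begin{lemma}\label{bimodules}
Up to isomorphism there are $\gcd(m_i,m_j)$ simple $S$-bimodules of type $(i,j)$. If $V$ is one of them, then its endomorphism ring $K_V$ is a field of order $t_V$, and
\[
\dim_{K_V}V=h_V,\qquad \dim_{K_V}\Der(S,V)=h_V-\delta_V.
\]
\end{lemma}

\begin{proof}
The algebra $S_i\otimes_kS_j^{op}$ is a product of $\gcd(m_i,m_j)$ copies of $M_{n_in_j}(q^{\lcm(m_i,m_j)})$. This gives all but the last assertion. The map that sends $v\in V$ to the derivation $s\mapsto sv-vs$ is $K_V$-linear and onto $\Der(S,V)$. Its kernel is isomorphic to the space of bimodule homomorphisms $S\to V$. That space has dimension $\delta_V$, because $S$ is the direct sum of the pairwise non-isomorphic simple bimodules $S_1,\dots,S_r$.
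\end{proof}

\begin{lemma}[{\cite[Proposition 2.5]{KMP2}}]\label{frattini}
If $B$ is a subalgebra of $A$ with $B+J^2=A$, then $B=A$.
\end{lemma}

Thus every maximal subalgebra contains $J^2$, and a tuple generates $A$ if and only if its image generates $A/J^2$.

Maximal subalgebras were classified by Iovanov and Sistko \cite{IS}; see also \cite[\S2]{SS}. We need their exact numbers, so we prove the following two lemmas directly. For $i<j$ and an isomorphism $\psi:S_i\to S_j$, put $\Delta(i,j,\psi):=\{s\in S: s_j=\psi(s_i)\}$.

\begin{lemma}\label{diagonal}
A proper subalgebra of $S$ that projects onto every $S_i$ lies in some $\Delta(i,j,\psi)$. The subalgebras $\Delta(i,j,\psi)$ are maximal and pairwise distinct.
\end{lemma}

\begin{proof}
Let $B$ project onto every $S_i$. The kernels of the $r$ projections are maximal ideals of $B$. If they are distinct then $B=S$ by the Chinese remainder theorem. If the $i$th and $j$th coincide then $B\subseteq\Delta(i,j,\psi)$ for some $\psi$.

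The algebra $\Delta(i,j,\psi)$ projects onto $S_{i'}\times S_{j'}$ for every other pair $i'<j'$. So it lies in $\Delta(i',j',\psi')$ only if the two triples are equal. The second assertion now follows from the first.
\end{proof}

Suppose that $J^2=0$. Given a simple bimodule $V$, a non-zero bimodule homomorphism $\varphi:J\to V$ and $\partial\in\Der(S,V)$, put
\[
B(\varphi,\partial):=\{s+x: s\in S,\ x\in J,\ \varphi(x)=\partial(s)\}.
\]

\begin{lemma}\label{supplements}
Assume that $J^2=0$. The maximal subalgebras of $A$ that do not contain $J$ are precisely the sets $B(\varphi,\partial)$. Each arises from a unique $V$ and has index $|V|$. The number arising from $V$ is $t_V^{h_V-\delta_V}(t_V^{e_V}-1)/(t_V-1)$.
\end{lemma}

\begin{proof}
Since $(s+x)(s'+x')=ss'+(sx'+xs')$, the set $B(\varphi,\partial)$ is a subalgebra. As $\varphi$ is onto, this subalgebra has index $|V|$ and maps onto $S$. It meets $J$ in $\ker\varphi$.

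If $B$ is any subalgebra with $B+J=A$, then $B\cap J$ is a subbimodule of $J$, because $J^2=0$. Since $\ker\varphi$ is a maximal subbimodule, it follows that $B(\varphi,\partial)$ is maximal. Conversely, let $B$ be maximal with $J\not\subseteq B$. Then $B+J=A$, and we may choose a simple $V$ and a non-zero $\varphi:J\to V$ that vanishes on $B\cap J$. Set $\partial(s):=\varphi(x)$ whenever $s+x\in B$. This is a well-defined derivation and $B\subseteq B(\varphi,\partial)$, so equality holds.

The subalgebra $B(\varphi,\partial)$ determines $\ker\varphi$. Hence it determines $V$, and it determines the pair $(\varphi,\partial)$ up to a common factor in $K_V^\times$. As $\dim_{K_V}\Hom(J,V)=e_V$, the count follows from Lemma \ref{bimodules}.
\end{proof}

For the rest of this section let $T=M_n(t)$, where $t=q^m$. We quote two results.

\begin{theorem}[{\cite[Theorems 1 and 1.3]{SS}}]\label{quoted}
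We have $P(T)\ge3/8$. Every maximal subalgebra of $T$ is conjugate to one of the following:

$(S1)$ the stabiliser of an $l$-dimensional subspace of $\F_t^n$, where $0<l<n$;

$(S2)$ $M_{n/b}(t^b)$, where $b$ is a prime dividing $n$;

$(S3)$ $M_n(t^{1/b})$, where $b$ is a prime dividing $m$.
\end{theorem}

Recall that $\prod_{i\ge1}(1-2^{-i})=0.2887\ldots>2/7$. Hence $\F_t^n$ has at most $\frac72t^{l(n-l)}$ subspaces of dimension $l$, and
\begin{equation}\label{pgl}
\tfrac47\,t^{n^2-1}\le|\PGL_n(t)|\le t^{n^2-1}.
\end{equation}
By the Skolem--Noether theorem, $|\Aut T|=m|\PGL_n(t)|$. Also, if $m>1$ and $\nu\ge1$, comparison with a geometric series gives
\begin{equation}\label{geom}
\sum_{b\mid m,\ b\text{ prime}}t^{-\nu(1-1/b)}\le(1-2^{-\nu})^{-1}\,t^{-\nu(1-1/p)},
\end{equation}
since the numbers $m/b$ are distinct integers not exceeding $m/p$.

A tuple that fails to generate lies in a maximal subalgebra, so $1-P(T,d)\le\Lambda(T,d)$. For $d=2$ and $n>1$, the asymptotic behaviour of $1-P(T,d)$ is given by \cite[Theorem 1.4]{SS}. We need bounds that are uniform in all the parameters.

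\begin{lemma}\label{simple}
Let $d\ge1$ and $u=u_T(d)$. Then $\frac12u\le1-P(T,d)\le\frac{25}4u$. If $T$ is $d$-generated then $\Lambda(T,d)\le\frac{25}4u$ and $P(T,d)\ge\frac38$.
\end{lemma}

\begin{proof}
The case $T=k$ is trivial. Let $n=1<m$. The subfield of order $t^{1/p}$ and \eqref{geom} give $u\le1-P(T,d)\le\Lambda(T,d)\le2u$. If $m$ is a prime power then $1-P(T,d)=u\le1/2$. Otherwise $m\ge6$ and $2u\le1/4$.

If $n>1$ and $d=1$, then $T$ is not $d$-generated and $1-P(T,d)=1=u$. So assume that $n,d\ge2$. We bound the contribution of each type of maximal subalgebra to $\Lambda(T,d)$. Note that $u\le2^{-(n-1)}$ and $t^{-(d-1)n^2/2}\le u^2$.

The stabiliser of an $l$-space has index $t^{l(n-l)}$. There are at most $2t^{n-1}$ lines and as many hyperplanes, and together they contribute at most $4u$. If $2\le l\le n-2$ then $l(n-l)\ge(n-1)+(n-3)$. So for $n\ge4$ these values of $l$ contribute at most $\frac72(n-3)2^{-(n-3)}u\le\frac74u$.

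The subalgebra $M_{n/b}(t^b)$ has index $t^{n^2(1-1/b)}$. It is normalised by its unit group and by a field automorphism of order $b$. So the number of its conjugates is at most
\[
\frac{|\GL_n(t)|}{b\,|\GL_{n/b}(t^b)|}\le\tfrac12\,t^{n^2(1-1/b)}.
\]
Hence type $(S2)$ contributes at most $\frac12(n-1)u^2\le\frac14u$. Types $(S1)$ and $(S2)$ together thus contribute at most $6u$.

The subalgebra $M_n(t^{1/b})$ has index $t^{n^2(1-1/b)}$. It is normalised by its unit group and by the scalars. By \eqref{pgl}, the number of its conjugates is at most
\begin{equation}\label{subfield}
|\PGL_n(t)|/|\PGL_n(t^{1/b})|\le\tfrac74\,t^{(n^2-1)(1-1/b)}.
\end{equation}
This type occurs only if $t\ge4$, and then $u\le1/4$. By \eqref{geom} with $\nu=(d-1)n^2+1\ge5$, it contributes at most $2t^{-\nu/2}\le2u^2t^{-1/2}\le\frac14u$. Altogether $\Lambda(T,d)\le\frac{25}4u$. Moreover $P(T,d)\ge P(T)\ge3/8$ by Theorem \ref{quoted}.

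For the lower bound, let $Y$ be the number of lines stabilised by all of $d$ random matrices. A given line is stabilised with probability $t^{-d(n-1)}$, so $\mu:=\mathbb E(Y)\ge u$. These events are pairwise independent, because a random matrix sends two linearly independent vectors to independent random vectors. Hence $\mathbb E(Y^2)\le\mu+\mu^2$, and the Cauchy--Schwarz inequality gives
\[
1-P(T,d)\ge\Pr(Y>0)\ge\frac{\mu}{1+\mu}\ge\frac u{1+u}\ge\frac u2.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{formula}}\label{proofmain}

Let $A$ be a finite algebra and let $d\ge1$. We first count the ways of lifting generators through the radical.

\begin{propn}\label{lifting}
Suppose that $s_1,\dots,s_d$ generate $S$. Among the lifts of $(s_1,\dots,s_d)$ to $A^d$, the proportion that generate $A$ is
\[
L(A,d):=\prod_V\prod_{i=0}^{e_V-1}\big(1-t_V^{\,i-D_V(d)}\big).
\]
\end{propn}

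\begin{proof}
By Lemma \ref{frattini} we may assume that $J^2=0$. A random lift is $(s_1+x_1,\dots,s_d+x_d)$, with $x_1,\dots,x_d$ independent and uniform in $J$. For each $V$, consider the $K_V$-subspace
\[
W_V:=\{(\partial(s_1),\dots,\partial(s_d)):\partial\in\Der(S,V)\}\subseteq V^d.
\]
A derivation is determined by its values on generators. So by Lemma \ref{bimodules}, the quotient $V^d/W_V$ has dimension $dh_V-(h_V-\delta_V)=D_V(d)$ over $K_V$.

No maximal subalgebra containing $J$ contains the lift. By Lemma \ref{supplements}, the lift therefore fails to generate $A$ if and only if $(\varphi(x_1),\dots,\varphi(x_d))\in W_V$ for some $V$ and some non-zero $\varphi\in\Hom(J,V)$.

Fix a decomposition $J=\bigoplus_VV^{e_V}$. The projections $\varphi_{V,1},\dots,\varphi_{V,e_V}$ onto the copies of $V$ form a $K_V$-basis of $\Hom(J,V)$. Put
\[
y_{V,i}:=(\varphi_{V,i}(x_1),\dots,\varphi_{V,i}(x_d))+W_V\in V^d/W_V.
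\]
As $V$ and $i$ vary, these vectors are uniformly distributed and mutually independent. The lift generates $A$ if and only if, for every $V$, the vectors $y_{V,1},\dots,y_{V,e_V}$ are linearly independent over $K_V$. This has probability $L(A,d)$. (If $e_V>D_V(d)$, then the factor with $i=D_V(d)$ vanishes.)
\end{proof}

With Section \ref{proofnil} in mind, we allow a more general way of sampling. For each $T$ choose a non-empty $\Aut T$-invariant subset $X_T\subseteq T$, and let $X\subseteq A$ be the preimage of $\prod_iX_{S_i}$. Let $P_X$ be the proportion of tuples in $X^d$ that generate $A$, and let $\pi_T$ be the proportion of tuples in $X_T^d$ that generate $T$. Put $\beta_T:=|\Aut T|/|X_T|^d$. The group $\Aut T$ acts freely on the generating tuples in $X_T^d$, so the number of its orbits on them is $N_T:=\pi_T/\beta_T$. Finally, put
\begin{equation}\label{sigma}
\Sigma_X:=\sum_T\Big(a_T(1-\pi_T)+\binom{a_T}2\beta_T\Big)+\sum_V\sum_{i=0}^{e_V-1}t_V^{\,i-D_V(d)}.
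\end{equation}
The double sum in \eqref{sigma} lies between $R(A,d)$ and $2R(A,d)$.

\begin{propn}\label{product}
We have
\[
P_X=L(A,d)\prod_T\prod_{i=0}^{a_T-1}(\pi_T-i\beta_T)\qquad\text{and}\qquad 1-\Sigma_X\le P_X\le e^{-\Sigma_X}.
\]
Moreover, $P_X>0$ if and only if $a_T\le N_T$ for all $T$ and $e_V\le D_V(d)$ for all $V$.
\end{propn}

\begin{proof}
A random tuple in $X^d$ has independent uniform components in the sets $X_{S_i}^d$. By Lemma \ref{diagonal}, its image generates $S$ if and only if, for each $T$, the $a_T$ components in $X_T^d$ are generating tuples from distinct $\Aut T$-orbits. This has probability $\prod_T\prod_{i<a_T}(\pi_T-i\beta_T)$. Given its image in $S^d$, the tuple is a uniformly random lift. So the formula follows from Proposition \ref{lifting}. The last assertion follows too, since $N_T$ and $D_V(d)$ are non-negative integers.

The formula has the shape $P_X=\prod(1-x)$, where the numbers $x$ are non-negative and have sum $\Sigma_X$. If $P_X>0$ then every $x$ is less than $1$, and the two inequalities are standard. If $P_X=0$ then some $x$ equals $1$, so $\Sigma_X\ge1$ and they hold again.
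\end{proof}

Take $X_T=T$ for all $T$, so that $X=A$. Except in Section \ref{proofnil}, the symbols $\pi_T$, $\beta_T$ and $N_T$ refer to this choice from now on. The formula in Proposition \ref{product} is then Theorem \ref{formula}.

By \eqref{pgl} we have
\begin{equation}\label{beta}
\tfrac47w_T(d)\le\beta_T\le w_T(d).
\end{equation}
Together with Lemma \ref{simple}, this gives
\begin{equation}\label{compare}
\tfrac12\,\Xi(A,d)\le\Sigma_A\le7\,\Xi(A,d).
\end{equation}
The first assertion of Theorem \ref{main} now follows from Proposition \ref{product}.

Suppose that $A$ is $d$-generated. Then $a_T\le N_T$ and $e_V\le D_V(d)$ throughout, and
\[
-\ln P(A,d)=-\sum_Ta_T\ln\pi_T-\sum_T\sum_{i<a_T}\ln\Big(1-\frac i{N_T}\Big)-\ln L(A,d).
\]
The function $g(x)=-x^{-1}\ln(1-x)$ is increasing on $(0,1)$, and $g(5/8)<8/5$. Lemma \ref{simple} therefore gives $-\ln\pi_T\le\frac85(1-\pi_T)\le10u_T(d)$. Each factor of $L(A,d)$ is at least $1/2$, so likewise $-\ln L(A,d)\le\frac{16}5R(A,d)$.

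To treat the middle term, let $2\le a\le N$ be integers. The ratio of $-\sum_{i<a}\ln(1-i/N)$ to $\sum_{i<a}i/N$ is the mean of $g(1/N),\dots,g((a-1)/N)$ with weights $1,\dots,a-1$, so it increases with $a$. At $a=N$ it equals $2\ln(N^N/N!)/(N-1)$, which is at most $2$ because $\ln N!\ge N\ln N-N+1$. Hence
\[
-\sum_{i<a_T}\ln\Big(1-\frac i{N_T}\Big)\le2\binom{a_T}2\frac{\beta_T}{\pi_T}\le\frac{16}3\binom{a_T}2w_T(d).
\]
Adding the three estimates gives $-\ln P(A,d)\le10\,\Xi(A,d)$. The statements about limits are immediate from the three inequalities, and Theorem \ref{main} is proved.

\section{Proof of Corollary \ref{boundedcor}}\label{proofcor}

We may assume that $\rho<1$ and $\sigma<1$. Put $t_0:=q^{m_0}$, and let $T$ be a simple factor of $S$. The function $x\mapsto xq^{-x}$ is non-increasing on the positive integers, so $w_T(2)\le m_0t_0^{-n_0^2-1}$.

If $n_0>1$ then $u_T(2)\le t_0^{-(n_0-1)}$ and $w_T(2)\le t_0^{-n_0^2}\le t_0^{-2(n_0-1)}$. If $n_0=1$ then $u_T(2)\le t_0^{-1}$ and $w_T(2)\le m_0t_0^{-2}$. In both cases the sum over $T$ in $\Xi(A,2)$ is at most $\rho+\rho^2/2\le\frac32\rho$.

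Let $f:=\sum_Ve_V$. Every $V$ has $t_V\ge t_0$ and $D_V(2)\ge h_V\ge n_0^2$. Hence $|J/J^2|\ge t_0^{fn_0^2}$, that is, $t_0^{f-n_0^2-1}\le\sigma$. In particular $f\le n_0^2$, so the exponents in $R(A,2)$ are negative. Since $t_0^{x-1}+t_0^{y-1}\le t_0^{x+y-1}$ for $x,y\ge1$, we obtain
\[
R(A,2)\le t_0^{-n_0^2}\sum_Vt_0^{e_V-1}\le t_0^{f-n_0^2-1}\le\sigma.
\]
Thus $\Xi(A,2)\le\frac32\rho+\sigma$, and the corollary follows from Theorem \ref{main}.

To recover \cite[Theorem 1.1]{SS}, assume \eqref{bounded} and let one of $n_0$, $m_0$, $q$ tend to infinity. As noted in the introduction, eventually $J=0$, so $\sigma\to0$. Also $r\le\lambda t_0^{1/2}$, so $\rho\to0$.

We end with the examples showing sharpness. Let $T=M_n(q^m)$. If $A=T^r$ with $r\ge2$, then $\Xi(A,2)\ge\rho$ when $n>1$, and $\Xi(A,2)\ge\rho^2/4$ when $n=1$. If $A$ is the triangular algebra $\left(\begin{smallmatrix}T&T^f\\0&T\end{smallmatrix}\right)$ with $f\ge1$, then $R(A,2)=q^{m(f-n^2-1)}=\sigma$. By Theorem \ref{main}, $P(A)\to1$ forces $\rho\to0$ in the first family and $\sigma\to0$ in the second.

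\section{Proof of Theorem \ref{nilpotent}}\label{proofnil}

We apply Proposition \ref{product} with $d=2$, taking $X_T$ to be the set of nilpotent elements of $T=M_n(t)$. Since $J$ is nilpotent, $X$ is the set of nilpotent elements of $A$, and $P_X=P_N(A)$. Fine and Herstein \cite{FH} proved that $|X_T|=t^{n^2-n}$. So \eqref{pgl} gives $\frac47w_T^*\le\beta_T\le w_T^*$.

\begin{lemma}\label{simplenil}
We have $\frac12u_T^*\le1-P_N(T)\le10u_T^*$.
\end{lemma}

\begin{proof}
If $T$ is a field then $X_T=\{0\}$ and $1-P_N(T)=u_T^*$. So let $n>1$.

We bound $1-P_N(T)$ by the sum of $(|B\cap X_T|/|X_T|)^2$ over the maximal subalgebras $B$. If $B$ has type $(S1)$ or $(S2)$, the Fine--Herstein formula shows that $|B\cap X_T|=t^{-n}|B|$, so that $|B\cap X_T|/|X_T|=[T:B]^{-1}$. By the proof of Lemma \ref{simple}, these types contribute at most $6t^{-(n-1)}\le6u_T^*$. For $B=M_n(t^{1/b})$ we have $|B\cap X_T|/|X_T|=t^{-(n^2-n)(1-1/b)}$. By \eqref{subfield} and \eqref{geom}, type $(S3)$ contributes at most $\frac72t^{-(n-1)^2(1-1/p)}\le\frac72u_T^*$. This proves the upper bound.

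A nilpotent matrix stabilises a line if and only if it annihilates it. The number of nilpotent matrices annihilating a given $l$-space is $t^{l(n-l)}t^{(n-l)(n-l-1)}=t^{-l(n-1)}|X_T|$. Taking $l=1,2$, we see that the events used at the end of the proof of Lemma \ref{simple} have the same probabilities as before, and are again pairwise independent. Hence $1-P_N(T)\ge\frac12t^{-(n-1)}$. This is the required bound unless $n=2$ and $m>1$.

In that case let $K$ be the subfield of $\F_t$ of order $t^{1/p}$, and let $x,y\in X_T$ be random. As $x+y$ has trace zero, $\tau:=xy+yx=(x+y)^2$ is a scalar. If $\tau\in K$, then the $K$-span of $1,x,y,xy$ is a subalgebra, and it is proper since its order is at most $|K|^4$. Rescaling $x$ shows that all non-zero values of $\tau$ are equally likely. Therefore
\[
1-P_N(T)\ge\frac{|K|-1}{t-1}\ge\tfrac12\,t^{-(1-1/p)}.\qedhere
\]
\end{proof}

It follows that $\frac12\Xi_N(A)\le\Sigma_X\le10\,\Xi_N(A)$. Theorem \ref{nilpotent} is now a consequence of Proposition \ref{product}.

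\section{The minimal number of generators}\label{secmind}

\begin{proof}[Proof of Theorem \ref{mind}]
As $J\ne0$, both sides of the formula are at least $1$. Let $d\ge1$. By Proposition \ref{lifting}, $A$ is $d$-generated if and only if $S$ is $d$-generated and $e_V\le(d-1)h_V+\delta_V$ for every $V$. The least such $d$ is the stated maximum.
\end{proof}

For the next section we record the size of $N_T$, which is the largest $a$ such that $T^a$ is $d$-generated. If $d\ge2$, then Lemma \ref{simple} and \eqref{beta} give
\begin{equation}\label{orbits}
\tfrac38\,w_T(d)^{-1}\le N_T\le2\,w_T(d)^{-1}.
\end{equation}
In particular, $N_T\ge q^{(d-1)n^2-1}$ when $T=M_n(q)$.

\section{Positively finitely generated algebras}\label{secPFG}

\begin{proof}[Proof of Theorem \ref{PFG}]
First let $A$ be finite. By Lemma \ref{diagonal}, the maximal subalgebras containing $J$ are the preimages of the maximal subalgebras of the $S_i$ and the preimages of the $\Delta(i,j,\psi)$. The others are counted by Lemmas \ref{frattini} and \ref{supplements}. Hence
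\[
\Lambda(A,d)=\sum_T\Big(a_T\Lambda(T,d)+\binom{a_T}2\beta_T\Big)+\sum_V\sum_{i=0}^{e_V-1}t_V^{\,i-D_V(d)}.
\]
Each $T$ here is $d$-generated. As in \eqref{compare}, Lemma \ref{simple} gives $\frac12\Xi(A,d)\le\Lambda(A,d)\le7\,\Xi(A,d)$. The bounds on $P(A,d)$ follow from Theorem \ref{main}.

Now let $A$ be profinite, and let $I$ run over its proper open ideals. The sets of tuples that generate $A$ modulo $I$ form a downward directed family of closed sets, whose intersection is the set of generating tuples. By regularity of Haar measure, $P(A,d)=\inf_IP(A/I,d)$. Every open subalgebra contains an open ideal, so $\Lambda(A,d)=\sup_I\Lambda(A/I,d)$. The bounds therefore pass to $A$.

Suppose that $A$ is PFG. Then $d(A)\le d_0(A)$ and $\Lambda(A,d_0(A))<\infty$. So every $m_n(A)$ is finite and $m_n(A)=o(n^{d_0(A)})$, which gives $M^*(A)\le d_0(A)$. On the other hand, $m_n(A)=0$ unless $n$ is a power of $q$. Hence $\Lambda(A,d')$ converges for every integer $d'>M^*(A)$, by comparison with a geometric series. If also $d'\ge d(A)$, then $P(A,d')>0$.
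\end{proof}

To see that the bound $M^*(A)\le d_0(A)$ is attained, let $d\ge2$ and take
\[
A=\prod_{n\ge2}M_n(q)^{a_n},\qquad a_n=\big\lfloor q^{(d-1)(n-1)}/n^2\big\rfloor.
\]
By \eqref{orbits} and Proposition \ref{product}, the quotient by any proper open ideal $I$ is $d$-generated. It satisfies $\Xi(A/I,d)\le\sum_{n\ge2}(n^{-2}+n^{-4})<1$. So $P(A,d)\ge e^{-10}$ by Theorem \ref{main}. The stabilisers of lines give $m_{q^{n-1}}(A)\ge a_nq^{n-1}$, whence $M^*(A)\ge d$. Thus $M^*(A)=d_0(A)=d$.

We now prepare for Theorem \ref{expected}. The point is that a $d$-generated algebra cannot have many small simple factors.

\begin{lemma}\label{few}
Let $A$ be a $d$-generated finite algebra, where $d\ge2$, and put $\theta:=\sqrt{(d-1)\log_qr}$. Let $T=M_n(q^m)$ be a simple factor of $S$. Then $\log_qa_T\le(\theta+1)mn$. Moreover, $\log_qa_T\le dm$ if $n=1$, and $\log_qa_T\le(\theta+2d)m(n-1)$ if $n>1$.
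\end{lemma}

\begin{proof}
We have $a_T\le\min\{r,N_T\}$. Put $y:=\min\{\log_qr,(d-1)mn^2\}$. The minimum of two non-negative numbers is at most their geometric mean, so $y\le\theta mn$.

If $n=1$ then $N_T\le|T|^d=q^{dm}$. So $\log_qa_T\le dm$, and also $\log_qa_T\le y+m\le(\theta+1)m$.

If $n>1$ then \eqref{orbits} gives $\log_qa_T\le y+m+1\le y+2m\le(\theta+1)mn$. Furthermore
\[
\frac y{n-1}=\frac yn+\frac y{n(n-1)}\le\theta m+2(d-1)m,
\]
so $y+2m\le(\theta+2d)m(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expected}]
We use the identity $E(A)=\sum_{l\ge0}(1-P(A,l))$, where $P(A,0):=0$.

$(i)$ Let $j$ be an integer with $z:=j-\theta-d-1\ge8$. We bound the terms of $\Xi(A,d+j)$. Let $T=M_n(q^m)$ be a simple factor of $S$. By Lemma \ref{few}, the term $a_Tu_T(d+j)$ is at most $q^{-zm(n-1)}$ if $n>1$, and at most $q^{-(j-d)m/2}$ if $n=1$. In both cases it is at most $q^{-zmn/2}$. Since $a_Tw_T(d)\le2$ by \eqref{orbits}, we also have
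\[
\binom{a_T}2w_T(d+j)\le a_T\,q^{-jmn^2}\le q^{-zmn}.
\]

Let $T'=M_{n'}(q^{m'})$ be a simple factor of $S$, possibly isomorphic to $T$, and put $\ell:=\lcm(m,m')$. Lemma \ref{few} gives
\[
\log_q(a_Ta_{T'})\le(\theta+d+1)nn'\ell.
\]
Indeed, if $n,n'>1$ we use its first bound twice, together with $n+n'\le nn'$. If $n'=1$, say, we use the first bound for $T$ and the second for $T'$.

By Lemma \ref{bimodules}, there are at most $a_Ta_{T'}\gcd(m,m')$ bimodules $V$ on which a copy of $T$ acts on the left and a copy of $T'$ acts on the right. As $e_V\le D_V(d)$, each contributes at most $q^{-\ell}q^{-jnn'\ell}$ to $R(A,d+j)$. Since $\gcd(m,m')\le q^\ell$, their total contribution is at most $q^{-znn'\ell}\le q^{-z(mn+m'n')/2}$.

Put $x:=2^{-z/2}\le1/16$ and $G:=\sum_{m,n\ge1}x^{mn}$. As $mn\ge m+n-1$, we have $G\le x(1-x)^{-2}\le\frac87x$. We have shown that $\Xi(A,d+j)\le2G+G^2$, so Theorem \ref{main} gives $1-P(A,d+j)\le17x$. This applies to all $j\ge\lceil\theta\rceil+d+9$. Therefore
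\[
E(A)\le\lceil\theta\rceil+2d+9+\frac{17}{16}\sum_{i\ge0}2^{-i/2}<\theta+2d+14.
\]

$(ii)$ Let $n\ge2$, put $a:=q^{(d-1)n^2-1}$, and let $S=M_n(q)^a\times k$. For $1\le i\le a$ let $V_i=k^n$ be the simple bimodule on which the $i$th matrix factor acts on the left and the factor $k$ acts on the right. Define
\[
A_n:=S\oplus J,\qquad J:=\bigoplus_{i=1}^aV_i^{(d-1)n},\qquad J^2=0.
\]
Each $V=V_i$ has $t_V=q$, $h_V=n$, $\delta_V=0$ and $e_V=D_V(d)$. By \eqref{orbits} and Proposition \ref{product}, $d(A_n)=d$.

Let $j=(d-1)n-i$, where $1\le i\le(d-1)n$. Then
\[
\Xi(A_n,d+j)\ge R(A_n,d+j)=a\,q^{-jn-1}=q^{in-2}\ge4^{i-1}.
\]
Since $P(A_n,l)=0$ for $l<d$, Theorem \ref{main} gives
\begin{equation}\label{lower}
E(A_n)\ge d+(d-1)n-\sum_{i\ge1}e^{-4^{i-1}/2}\ge(d-1)n+d-1.
\end{equation}
Here $r=a+1\le q^{(d-1)n^2}$, so $(d-1)n\ge\sqrt{(d-1)\log_qr}$, as required.

$(iii)$ The upper bound follows from $(i)$, as $r\le\dim A$. For the lower bound, note that $\dim A_n=1+dn^2q^{(d-1)n^2-1}$. So $\sqrt{(d-1)\log_q\dim A_{n+1}}=(d-1)n+O(1)$ for fixed $d$ and $q$. Given a large $N$, choose $n$ with $\dim A_n\le N<\dim A_{n+1}$ and apply \eqref{lower}.
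\end{proof}

\end{document}
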